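\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathsf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\EX}{\mathsf{EX}\,}
\newcommand{\AX}{\mathsf{AX}\,}
\newcommand{\AG}{\mathsf{AG}\,}
\newcommand{\EG}{\mathsf{EG}\,}
\newcommand{\CTL}{\ensuremath{\mathrm{CTL}}}
\newcommand{\CTLp}{\ensuremath{\mathrm{CTL}^+}}
\newcommand{\CTLs}{\ensuremath{\mathrm{CTL}^*}}
\newcommand{\ALC}{\ensuremath{\mathcal{ALC}}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\ThreeExp}{\textsc{3ExpTime}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\anc}{\mathrm{anc}}
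\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Req}{\mathrm{Req}}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\main}{\mathit{main}}
\newcommand{\tick}{\mathit{tick}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Clock}{\mathit{Clock}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Z}{\mathbb{Z}}

\title{Monodic Branching-Time Logic over Finite Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First-order temporal logic describes how a set of objects evolves over time.
Its monodic fragments, in which temporal operators are applied only to formulas
with at most one free variable, are often decidable. In many applications the
set of objects is finite, but its size is unknown. Satisfiability under this
assumption has long been known to be decidable for linear time. For branching
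time, the known procedures rely on an infinite supply of objects.

We show that finite-domain satisfiability of monodic first-order \CTL{} is
decidable whenever its classical part is. The problem is \TwoExp-complete for
the one-variable, monadic, and two-variable fragments, and the smallest domain
can be of triply exponential size. Decidability carries over to first-order K4,
S4, and the logic of common knowledge. For \CTLp{} the problem is
\ThreeExp-complete. This lower bound also holds over arbitrary domains, where it
closes a gap left by Guti\'errez-Basulto, Jung, and Lutz for the combination of
\CTLs{} with the description logic \ALC.
\end{abstract}

\section{Introduction}

Specifications of systems with many similar components combine two kinds of
statements. Some quantify over the components, such as processes, devices, or
database objects. Others describe the possible futures of the system. Consider a
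pool of workers that take jobs and can be reset. The following sentences of
first-order computation tree logic (\CTL) say that some worker always takes a
job, and that no worker takes a second job without being reset:
\begin{gather*}
  \AG\exists x\,\mathsf{Job}(x),\\
  \AG\forall x\,\Big(\mathsf{Job}(x)\to
   \AX\neg\E\big(\neg\mathsf{Reset}(x)\U
      (\mathsf{Job}(x)\land\neg\mathsf{Reset}(x))\big)\Big).
\end{gather*}
One worker suffices to satisfy them. Now add the assumption that the environment
may withhold all resets forever:
\[ \AG\EG\neg\exists x\,\mathsf{Reset}(x). \]
The three sentences still have a model, in which every job goes to a fresh
worker. However, no finite pool satisfies them, so a test for ordinary
satisfiability misses the flaw in this specification.

The sentences above are \emph{monodic}: every subformula that starts with a
temporal operator has at most one free variable. In this article, we study
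whether a monodic branching-time sentence has a model whose domain is finite.
The domain is the same at all time points, and no bound on its size is given.

\subsection{Related Work}

Monodic fragments were introduced by Hodkinson, Wolter, and
Zakharyaschev~\cite{HWZ00} for linear time. They reduce temporal satisfiability
to a classical problem about sets of types, and they treat finite domains as
well as arbitrary ones. Complexity bounds for linear time followed
in~\cite{HKKWZ03}.

For non-linear frames, the corresponding results concern arbitrary domains.
Wolter and Zakharyaschev~\cite{WZ01} prove decidability for monodic fragments of
modal logics, including logics with a transitive closure operator. Their
one-variable fragments correspond to products of modal logics with S5, which are
studied in~\cite{GKWZ03}. For first-order \CTLs, decidable fragments are
obtained by allowing first-order quantifiers only in front of state
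formulas~\cite{HWZ02}, or by restricting the temporal operators on open
formulas~\cite{BHWZ04}. Equality has to be excluded or restricted, since it
leads to undecidability already with one variable and non-rigid constants;
see~\cite{AHKMW25} for a recent account.

Guti\'errez-Basulto, Jung, and Lutz~\cite{GJL12} study the complexity of
branching-time description logics with temporal operators on both concepts and
axioms. Satisfiability of such \emph{temporal TBoxes} is \TwoExp-complete for
the combination of \CTL{} and \ALC. For \CTLs{} and \ALC, they show that it is
\TwoExp-hard and in \ThreeExp.

These procedures build models by adding as many domain elements as are needed,
in general infinitely many. To our knowledge, decidability over finite domains
has remained open for monodic \CTL. The same holds for transitive frames, even
with a single variable.

Our proofs use ideas from a different area. In the population control problem of
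Bertrand, Dewaskar, Genest, Gimbert, and Godbole~\cite{BDGGG19}, a controller
tries to synchronize a finite but arbitrarily large number of identical
automata. Those authors characterize the plays that finitely many agents can
realize by means of \emph{accumulators}, and they recognize such plays with
\emph{tracking lists}. We use both notions, as well as their method of spreading
agents evenly. Their agents are anonymous, so only the number of agents in each
state matters. In our setting, every element has its own obligations: it needs
witnesses for its existential formulas, and it has to fulfill its eventualities
on all branches.

\subsection{Contributions}

We show that finite-domain satisfiability of monodic first-order \CTL{} is
decidable whenever the underlying classical problem is
(Theorem~\ref{thm:main}). This covers the one-variable, monadic, two-variable,
and guarded fragments. For the first three, we obtain tight bounds:
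\begin{enumerate}[label=(\roman*)]
\item the problem is \TwoExp-complete
  (Theorems~\ref{thm:main} and~\ref{thm:ctl-lower});
\item a domain of triply exponential size is sufficient and can be necessary
  (Theorems~\ref{thm:main} and~\ref{thm:size});
\item with \CTLp{} in place of \CTL, the problem is \ThreeExp-complete
  (Theorem~\ref{thm:ctlp}).
\end{enumerate}
The upper bound in (i) transfers to first-order K4, S4, and modal logic with
transitive closure. The lower bound in (iii) does not depend on finiteness, and
so it also settles the case left open in~\cite{GJL12}. Table~\ref{tab:results}
lists the consequences for description logics. For full \CTLs{} over finite
domains, we obtain only a lower bound.

\begin{table}[tb]
\centering
\caption{Satisfiability of temporal \ALC{} TBoxes. New results are in bold.}
\label{tab:results}
\medskip
\begin{tabular}{lll}
\toprule
 & arbitrary domains & finite domains\\
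\midrule
\CTL  & 2ExpTime-complete \cite{GJL12} & \textbf{2ExpTime-complete}\\
\CTLp & \textbf{3ExpTime-hard}, in 3ExpTime \cite{GJL12}
      & \textbf{3ExpTime-complete}\\
\CTLs & \textbf{3ExpTime-hard}, in 3ExpTime \cite{GJL12}
      & \textbf{3ExpTime-hard}\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the logic and its classical part.
Section~\ref{sec:char} characterizes finite satisfiability by a condition that
does not mention the size of the domain. Section~\ref{sec:complexity} decides
this condition and proves the matching lower bounds, and
Section~\ref{sec:beyond} deals with logics other than \CTL. Two routine proofs
are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

We first define the logic and then recall how its first-order part can be
separated from its temporal part.

\subsection{Monodic First-Order \texorpdfstring{\CTL}{CTL}}

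We use predicates of any arity, including~$0$. There are no constants, no
function symbols, and no equality.

\begin{definition}[Syntax]
\emph{Formulas} are given by the grammar
\[ \varphi ::= P(x_1,\dots,x_k)\mid\neg\varphi\mid\varphi\land\varphi\mid
   \exists x\,\varphi\mid\EX\varphi\mid\E(\varphi\U\varphi)\mid
   \A(\varphi\U\varphi). \]
Formulas of the last three forms are \emph{temporal}. A formula is
\emph{monodic} if each of its temporal subformulas has at most one free
variable.
\end{definition}

We use the usual Boolean abbreviations, with $\oplus$ for exclusive or, and we
put $\AX\varphi:=\neg\EX\neg\varphi$, $\AG\varphi:=\neg\E(\top\U\neg\varphi)$,
and $\EG\varphi:=\neg\A(\top\U\neg\varphi)$. A monodic formula is \emph{monadic}
if all predicates have arity at most~$1$. It is \emph{one-variable} if it is
monadic and uses one variable, and \emph{two-variable} if it uses two variables
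and arities at most~$2$. It is \emph{guarded} if every quantifier is relativized
by an atom as in the guarded fragment~\cite{Gra99}.

\begin{definition}[Semantics]
A \emph{model} consists of a set $W$ of \emph{worlds}, a serial relation $\to$
on $W$, a non-empty \emph{domain}~$D$, and a first-order structure $\Af_w$ with
domain $D$ for every $w\in W$. Atoms, connectives, and quantifiers are evaluated
at $w$ in $\Af_w$. Under a fixed variable assignment,
\begin{itemize}
\item $\EX\psi$ holds at $w$ if $\psi$ holds at some $v$ with $w\to v$;
\item $\E(\psi\U\chi)$, respectively $\A(\psi\U\chi)$, holds at $w$ if some,
  respectively every, infinite path from $w$ contains a world satisfying $\chi$
  such that all earlier worlds satisfy~$\psi$.
\end{itemize}
A sentence is \emph{finitely satisfiable} if it holds at some world of a model
with finite domain.
\end{definition}

The set $W$ may be infinite. Unraveling a model into a tree changes neither its
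domain nor the truth of formulas.

Temporal \ALC{} TBoxes are built from concept inclusions by Boolean and temporal
operators, and the concepts may contain temporal operators as well~\cite{GJL12}.
The standard translation maps them to monodic two-variable sentences.

\subsection{Types and Realizability}

Fix a monodic sentence $\varphi$ and a variable $x$ that does not occur in it.
The set $\cl(\varphi)$ consists of the subformulas of $\varphi$ with at most one
free variable, after renaming this variable to~$x$. Thus
$|\cl(\varphi)|\le|\varphi|$.

Following~\cite{HWZ00}, we introduce a fresh predicate $P_\theta$ for every
temporal $\theta\in\cl(\varphi)$. It is nullary if $\theta$ is a sentence, and
unary otherwise. The classical formula $\overline\psi$ results from $\psi$ by
replacing each outermost temporal subformula with the corresponding atom. The
\emph{type} of an element $a$ in a structure $\Af$ for the extended signature is
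$\{\psi\in\cl(\varphi)\mid\Af\models\overline\psi[a]\}$.

\begin{definition}[Realizable]
A set $S$ of subsets of $\cl(\varphi)$ is \emph{realizable} if it is the set of
types of the elements of some finite structure.
\end{definition}

Realizability is a purely classical problem. The following facts about it are
standard, and we recall the proofs in Appendix~\ref{app:real}.

\begin{lemma}\label{lem:real}\mbox{}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Suppose that $S$ is realized by a structure with at most $m$ elements and
  that $t\colon D\to S$ takes every value at least $m$ times. Then there is a
  structure with domain $D$ in which every $d$ has type $t(d)$.
\item If $\varphi$ is monadic or two-variable, then every realizable set is
  realized with $2^{O(|\varphi|)}$ elements, and realizability can be decided in
  time $2^{2^{O(|\varphi|)}}$.
\item Realizability is decidable for guarded $\varphi$.
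\end{enumerate}
\end{lemma}

\section{Characterizing Finite Satisfiability}\label{sec:char}

We proceed in two steps. First, we view the domain elements as tokens that move
through a finite state space. Then we forget the tokens, and we keep only the
sets of occupied states together with some information on how these sets evolve.

\subsection{Populations}

\begin{definition}[Token System]
A \emph{token system} is a tuple $(Q,Q_0,F,\Delta,\Req,\Adm)$. Here $Q$ is a
finite set of \emph{states}, $Q_0,F\subseteq Q$, and $\Delta\subseteq Q\times Q$.
For each $q\in Q$, $\Req(q)$ is a set of subsets of $Q$, called
\emph{requirements}. Finally, $\Adm$ is a set of non-empty subsets of $Q$,
called \emph{admissible}.
\end{definition}

\begin{definition}[Population]
A \emph{population} for a token system consists of a serial graph $(W,\to)$ with
a root $w_0$, a finite non-empty set $D$ of \emph{tokens}, and a map
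$\rho\colon W\times D\to Q$ such that, for all $w\in W$ and $d\in D$:
\begin{enumerate}[label=\textnormal{(P\arabic*)},leftmargin=3em]
\item\label{p:adm} $\rho(w_0,d)\in Q_0$, and
  $\{\rho(w,c)\mid c\in D\}\in\Adm$;
\item\label{p:trans} if $w\to v$, then $(\rho(w,d),\rho(v,d))\in\Delta$;
\item\label{p:req} for every $Y\in\Req(\rho(w,d))$, there is a $v$ with $w\to v$
  and $\rho(v,d)\in Y$;
\item\label{p:buchi} every infinite path from $w$ contains infinitely many $v$
  with $\rho(v,d)\in F$.
\end{enumerate}
\end{definition}

We associate a token system $\mathcal S_\varphi$ with $\varphi$. Let
$\theta_1,\dots,\theta_u$ be the until formulas in $\cl(\varphi)$. Each
$\theta_j$ is either \emph{existential}, $\E(\psi_j\U\chi_j)$, or
\emph{universal}, $\A(\psi_j\U\chi_j)$. A set $t\subseteq\cl(\varphi)$ is
\emph{coherent} if, for all $j$, $\chi_j\in t$ implies $\theta_j\in t$, and
$\theta_j\in t$ implies $\psi_j\in t$ or $\chi_j\in t$. An index $j\ge1$ is
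\emph{pending} in $t$ if $\theta_j\in t$ and $\chi_j\notin t$. The index $0$ is
never pending.

The states are the pairs $(t,i)$ of a coherent set $t$ and an index
$i\in\Z_{u+1}$. The index names the eventuality that the token is currently
working on. We put $Q_0:=\{(t,0)\mid\varphi\in t\}$, and $F$ consists of all
states with index~$0$. A set of states is admissible if the set of its first
components is realizable. The pair $((t,i),(t',i'))$ belongs to $\Delta$ if:
\begin{enumerate}[label=\textnormal{(T\arabic*)},leftmargin=3em]
\item\label{t:x} $\EX\psi\in\cl(\varphi)\setminus t$ implies $\psi\notin t'$;
\item\label{t:e} for existential $\theta_j$, if $\theta_j\notin t$ and
  $\psi_j\in t$, then $\theta_j\notin t'$;
\item\label{t:a} for universal $\theta_j$, if $j$ is pending in $t$, then
  $\theta_j\in t'$;
\item\label{t:i} $i'=i+1$ if $i$ is not pending in $t$; otherwise, $i'=i$ if
  $\theta_i$ is universal, and $i'\in\{i,i+1\}$ if $\theta_i$ is existential.
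\end{enumerate}
The requirements of $(t,i)$ are the following sets:
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=3em]
\item\label{r:x} $\{(t',i')\mid\psi\in t'\}$, for every $\EX\psi\in t$;
\item\label{r:e} $\{(t',i')\mid\theta_j\in t',\text{ and }i'=i\text{ if }j=i\}$,
  for every existential $\theta_j$ with $j$ pending in $t$;
\item\label{r:a} $\{(t',i')\mid\theta_j\notin t'\}$, for every universal
  $\theta_j\notin t$ with $\psi_j\in t$.
\end{enumerate}
There are at most $(|\varphi|+1)2^{|\varphi|}$ states, each with at most
$|\varphi|$ requirements. Let $m_\varphi$ be the least number such that every
realizable set is realized with at most $m_\varphi$ elements.

\begin{lemma}\label{lem:pop}
The sentence $\varphi$ is finitely satisfiable iff $\mathcal S_\varphi$ has a
population. A population with graph $(W,\to)$ and tokens $D$ yields a model with
the same graph and $m_\varphi|D|$ elements.
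\end{lemma}

The proof is the usual truth lemma for \CTL, applied to each token; see
Appendix~\ref{app:pop}. For the rest of this section, we fix an arbitrary token
system and put $n:=|Q|$.

\subsection{Flows}

Along a path, the moves of all tokens form a sequence of relations between
states. A \emph{flow} is an infinite sequence $H_0,H_1,\dots$ of non-empty
relations on $Q$ with $\ran H_j=\dom H_{j+1}$. We write $S_j:=\dom H_j$. For
$i\le j$, let $R_{i,j}\subseteq S_i\times S_j$ be the composition of
$H_i,\dots,H_{j-1}$, where $R_{j,j}$ is the identity on $S_j$. For $p\in S_j$,
the set $\anc_{i,j}(p):=\{q\mid(q,p)\in R_{i,j}\}$ contains the
\emph{ancestors} of $p$ at time~$i$.

\begin{definition}[Accumulator~\cite{BDGGG19}]
An \emph{accumulator} is a sequence of sets $A_j\subseteq S_j$ with
$H_j(A_j)\subseteq A_{j+1}$. Step $j$ is an \emph{entry} if $H_j$ contains a
pair $(p,s)$ with $p\notin A_j$ and $s\in A_{j+1}$.
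\end{definition}

Tokens never leave an accumulator, and each entry brings in at least one. With
finitely many tokens, there can thus be only finitely many entries. In the
example from the introduction, the workers that have already taken a job form an
accumulator on the path without resets, and every step is an entry. For the
algorithm, it is convenient to restate the condition without quantifying over
accumulators.

\begin{definition}[Settling Flow]
Step $j\ge i$ is \emph{$i$-mixing} if $H_j$ contains pairs $(p,s)$ and $(p',s)$
with $\anc_{i,j}(p)\ne\anc_{i,j}(p')$. A flow \emph{settles} if, for every $i$,
only finitely many steps are $i$-mixing.
\end{definition}

The ancestors of $s$ are the ancestors of its $H_j$-predecessors. Hence, if step
$j$ is not $i$-mixing, then
\begin{equation}\label{eq:const}
\anc_{i,j+1}(s)=\anc_{i,j}(p)\qquad\text{for all }(p,s)\in H_j.
\end{equation}
The next lemma is a variant of an observation in~\cite{BDGGG19}.

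\begin{lemma}\label{lem:settle}
A flow settles iff each of its accumulators has finitely many entries.
\end{lemma}
\begin{proof}
($\Leftarrow$) For $q\in S_i$, the sets $R_{i,j}(q)$ with $j\ge i$, preceded by
empty sets, form an accumulator. Suppose that step $j$ is $i$-mixing, say with
$q\in\anc_{i,j}(p')\setminus\anc_{i,j}(p)$. Then $(p,s)$ enters the accumulator
of $q$. There are only finitely many $q$, and thus only finitely many $i$-mixing
steps.

($\Rightarrow$) Suppose that the flow settles and that $(A_j)$ has infinitely
many entries. Put $X_{i,j}:=R_{i,j}(A_i)$, so that
$X_{i,j}\subseteq X_{i',j}\subseteq A_j$ for $i\le i'\le j$. Given $i$, choose
an entry $k\ge i$ later than all $i$-mixing steps, with a pair $(p,s)\in H_k$
such that $p\notin A_k$ and $s\in A_{k+1}$. Then $\anc_{i,k}(p)$ is disjoint
from $A_i$. For every $j>k$, there is some $s'\in R_{k+1,j}(s)$, and
$\anc_{i,j}(s')=\anc_{i,k}(p)$ by~\eqref{eq:const}. Therefore
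$s'\in X_{k+1,j}\setminus X_{i,j}$, and so $X_{i,j}\subsetneq X_{k+1,j}$ for all
$j>k$. We repeat the argument with $k+1$ in place of $i$. After $n+1$ rounds, we
obtain a strictly increasing chain of $n+2$ subsets of $Q$, which is impossible.
\end{proof}

\subsection{Witnesses}

A flow does not say how an individual token meets its obligations, since a path
through the flow may switch between tokens. We therefore add a function that
recommends one move for each state. A \emph{transfer} is a pair $(H,\sigma)$,
where $H\subseteq\Delta$, the sets $\dom H$ and $\ran H$ are admissible, and
$\sigma\colon\dom H\to Q$ is a function with $\sigma\subseteq H$. Given a
sequence of transfers $(H_j,\sigma_j)$ whose relations form a flow, a
\emph{trace} starts at some time $i$ in some $q_i\in S_i$ and continues with
$q_{j+1}:=\sigma_j(q_j)$. The sequence is \emph{good} if its flow settles and
every trace visits~$F$.

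\begin{definition}[Witness]
A \emph{witness} is a rooted directed multigraph. Each node $v$ is labeled with
an admissible set $S_v$, and each edge from $v$ to $v'$ is labeled with a
transfer $(H,\sigma)$ such that $\dom H=S_v$ and $\ran H=S_{v'}$. Moreover:
\begin{enumerate}[label=\textnormal{(W\arabic*)},leftmargin=3em]
\item\label{w:init} the label of the root is contained in $Q_0$, and every node
  has an outgoing edge;
\item\label{w:req} for all $v$, $q\in S_v$, and $Y\in\Req(q)$, some edge leaving
  $v$ satisfies $\sigma(q)\in Y$;
\item\label{w:good} the labels along every infinite path from the root form a
  good sequence.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:to-witness}
If there is a population, then there is a witness.
\end{lemma}
\begin{proof}
We use the graph of the population. Put $S_w:=\{\rho(w,d)\mid d\in D\}$ and, for
$w\to v$, put $H_{wv}:=\{(\rho(w,d),\rho(v,d))\mid d\in D\}$.

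For a token $d$, write $v\prec_d w$ if $w\to v$ and $\rho(w,d)\notin F$. This
relation is well-founded by~\ref{p:buchi}; let $\rk_d(w)$ be the ordinal rank of
$w$. For $q\in S_w$, choose a token $d(w,q)$ of minimal rank among those in
state $q$ at $w$, and call this rank $\rk(w,q)$. We define
\[ \sigma_{wv}(q):=\rho\big(v,d(w,q)\big). \]
By~\ref{p:adm} and~\ref{p:trans}, the edge labels are transfers and
\ref{w:init} holds. Condition~\ref{w:req} is~\ref{p:req} for the token $d(w,q)$.

It remains to check~\ref{w:good}. If $q\notin F$ and $d=d(w,q)$, then
\[ \rk(v,\sigma_{wv}(q))\le\rk_d(v)<\rk_d(w)=\rk(w,q), \]
so no trace avoids $F$ forever. Along any path, the number of tokens in an
accumulator never decreases, and it increases at each entry. There are hence at
most $|D|$ entries, and the flow settles by Lemma~\ref{lem:settle}.
\end{proof}

For the converse, almost all tokens are spread evenly, which keeps all states
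occupied. In every step, at most two tokens follow $\sigma$ instead. One of them
is on its way to $F$, and the other one is collecting a witness for a
requirement.

\begin{lemma}\label{lem:from-witness}
If there is a witness with a finite set $V$ of nodes, then there is a population
with a finite graph and at most $4n^2(2n)^B$ tokens, where $B:=|V|\cdot2^n$.
\end{lemma}
\begin{proof}
We first observe that an accumulator along a finite path $v_0v_1\dots v_\ell$
from the root has at most $B$ entries. Otherwise, there are two entries $j<k$
with $v_j=v_k$ and $A_j=A_k$. Repeating the segment from $j$ to $k$ forever
gives an infinite path with an accumulator that has infinitely many entries.
This contradicts~\ref{w:good} and Lemma~\ref{lem:settle}.

\emph{Construction.} Let $N:=4n(2n)^B$ and $D:=\Z_{N|S_{v_0}|}$, where $v_0$ is
the root. A \emph{configuration} is a triple $(v,f,c)$ with $v\in V$,
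$f\colon D\to S_v$, and $c\in D$. We call $c$ the \emph{leader}. The
configuration is \emph{ample} if $|f^{-1}(q)|\ge4n$ for all $q\in S_v$. The
initial configuration has node $v_0$, leader~$0$, and $N$ tokens in each state
of $S_{v_0}$.

Let $(v,f,c)$ be ample. For every edge from $v$ to a node $v'$ with label
$(H,\sigma)$, and for every token $d$, we fix one successor $(v',f',c')$ as
follows:
\begin{itemize}
\item $f'(c):=\sigma(f(c))$ and $f'(d):=\sigma(f(d))$;
\item for each $q\in S_v$, the remaining tokens in state $q$ are distributed as
  evenly as possible over the states in $H(q)$;
\item $c':=c+1$ if $f(c)\in F$, and $c':=c$ otherwise.
\end{itemize}
All tokens move along $H$. If $q$ holds $k\ge4n$ tokens, then the number of
tokens that use any given pair $(q,s)\in H$ is at least
\begin{equation}\label{eq:share}
\Big\lfloor\frac{k-2}{n}\Big\rfloor\ \ge\ \frac{k-n-1}{n}\ \ge\ \frac{k}{2n}.
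\end{equation}

\emph{All reachable configurations are ample.} Consider a sequence of $\ell$
steps from the initial configuration, and assume that all configurations except
possibly the last one are ample. Let $H_0,\dots,H_{\ell-1}$ be the relations
used, and let $q$ be a state in the label of the last node. Put
$C_j:=\anc_{j,\ell}(q)$, and let $a_j$ be the number of tokens in $C_j$ after
$j$ steps. The set $C_0$ is non-empty, so $a_0\ge N$.

The complements $S_j\setminus C_j$ form an accumulator. If step $j$ is not an
entry of this accumulator, then all tokens in $C_j$ move to $C_{j+1}$, and so
$a_{j+1}\ge a_j$. In any case, each state in $C_j$ has an $H_j$-successor in
$C_{j+1}$, which gives $a_{j+1}\ge a_j/(2n)$ by~\eqref{eq:share}. There are at
most $B$ entries, and hence $a_\ell\ge N/(2n)^B=4n$. Since $C_\ell=\{q\}$, the
last configuration is ample.

\emph{The population.} Let $W$ be the finite set of reachable configurations,
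with the successor relation defined above, and put $\rho((v,f,c),d):=f(d)$. By
ampleness, the set of occupied states is exactly $S_v$. This
gives~\ref{p:adm}, and~\ref{p:trans} is clear. For~\ref{p:req}, let
$Y\in\Req(f(d))$. We take an edge with $\sigma(f(d))\in Y$, which exists
by~\ref{w:req}, and the successor for this edge and the token~$d$.

For~\ref{p:buchi}, consider an infinite path of configurations. We may assume
that it starts at the initial one. If the leader were eventually constant, then
it would follow a trace that avoids $F$, contradicting~\ref{w:good}. The leader
thus changes infinitely often and runs cyclically through $D$. A token hands
over the lead only when it is in $F$, so every token visits $F$ infinitely
often.
\end{proof}

\section{Complexity}\label{sec:complexity}

Lemma~\ref{lem:to-witness} may produce an infinite witness, whereas
Lemma~\ref{lem:from-witness} needs a finite one. We connect the two by a game,
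which also provides the decision procedure.

\subsection{Recognizing Good Sequences}

A \emph{Streett condition} is a set of pairs of events. It holds if, for each
pair, the second event occurs infinitely often whenever the first one does. The
list in the next proof is a version of the tracking lists of~\cite{BDGGG19}.

\begin{lemma}\label{lem:automaton}
The good sequences are recognized, among the sequences of transfers that form a
flow, by a deterministic automaton with $2^{O(n^3)}$ states and a Streett
condition with $n+1$ pairs.
\end{lemma}
\begin{proof}
At time $j$, the automaton stores $S_j$, a set $O_j\subseteq S_j$, and a list of
relations. The initial state is determined by $S_0$.

\emph{Traces.} We use the breakpoint construction~\cite{MH84}. Put $O_0:=S_0$,
and let $O_{j+1}$ be $\sigma_j(O_j\setminus F)$ if $O_j\ne\emptyset$, and
$S_{j+1}$ otherwise. Only finitely many traces start at a given time. Hence
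every trace visits $F$ iff $O_j$ is empty infinitely often. This takes one
Streett pair.

\emph{The list.} Let $\approx_{i,j}$ be the equivalence on $S_j$ of having the
same ancestors at time $i$. It can be read off $R_{i,j}$, and together with
$H_j$ it determines whether step $j$ is $i$-mixing. For $i\le i'\le j$, the set
$\anc_{i',j}(p)$ determines $\anc_{i,j}(p)$. Thus $\approx_{i',j}$ refines
$\approx_{i,j}$, and an $i$-mixing step $j$ is also $i'$-mixing.

The list at time $j$ consists of the relations $R_{i,j}$ for certain $i$, in
increasing order of $i$. We call $i$ the \emph{birth} of the item; it is not
stored. The initial list contains only $R_{0,0}$. On reading $H_j$, the
automaton composes every item with $H_j$ and appends $R_{j+1,j+1}$. Then it
deletes each item whose equivalence equals that of an earlier item. The
remaining equivalences become strictly finer along the list, so there are at
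most $n$ items. The equivalence of the last item is always equality.

For $1\le\ell\le n$, the event $\mathit{mix}_\ell$ occurs at step $j$ if the
list has an $\ell$-th item, with birth $i$, and the step is $i$-mixing. The
event $\mathit{del}_\ell$ occurs if one of the first $\ell$ items of the old
list is deleted. We claim that the flow settles iff the pairs
$(\mathit{mix}_\ell,\mathit{del}_\ell)$ are all satisfied.

If the $\ell$-th pair is violated, then from some time on the $\ell$-th item has
a fixed birth $i$. Infinitely many steps are then $i$-mixing.

Conversely, suppose that the flow does not settle. Let $i^*$ be least such that
infinitely many steps are $i^*$-mixing. The same then holds for every
$i\ge i^*$. Choose an $i^*$-mixing step $j$ that is later than all $h$-mixing
steps with $h<i^*$. This step is also mixing for the last item, whose birth is
therefore at least $i^*$. Consider the first item in the list at time $j$ with a
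birth $i\ge i^*$.

Suppose that this item is deleted at some time $j'>j$. Then
${\approx_{i,j'}}={\approx_{h,j'}}$ for some $h<i^*$. Step $j'$ is not
$h$-mixing, and so it is not $i$-mixing either. By~\eqref{eq:const}, the two
equivalences also agree at time $j'+1$. By induction, no later step is
$i$-mixing, which is a contradiction.

The item is thus never deleted. Nothing is inserted in front of it, so it
eventually stays at some position $\ell$. Then $\mathit{mix}_\ell$ occurs
infinitely often and $\mathit{del}_\ell$ only finitely often.
\end{proof}

\subsection{Upper Bounds}

We use the following consequence of the reduction of Streett games to parity
games by index appearance records; see, e.g.,~\cite{GTW02}.

\begin{fact}\label{fact:streett}
A game with $N$ positions and a Streett condition with $k$ pairs can be solved
in time $(Nk^k)^{O(k)}$. If the Streett player wins, then she has a winning
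strategy with $k^{O(k)}$ memory states.
\end{fact}

\begin{theorem}\label{thm:tokens}
For token systems with $n$ states and at most $r$ requirements per state, the
existence of a population can be decided in time $2^{\poly(n,r)}$. If there is a
population, then there is one with a finite graph and at most
$2^{2^{\poly(n,r)}}$ tokens.
\end{theorem}
\begin{proof}
Eve and Adam play the following game. Eve first chooses an admissible set
$S\subseteq Q_0$. In each round, she offers a non-empty set of at most $nr+1$
transfers with domain $S$. For all $q\in S$ and $Y\in\Req(q)$, one of them must
satisfy $\sigma(q)\in Y$. Adam picks one of the transfers, and its range becomes
the new set $S$. Eve wins if she can always move and the resulting sequence is
good. The product with the automaton from Lemma~\ref{lem:automaton} is a Streett
game with $2^{\poly(n,r)}$ positions and $n+1$ pairs. By
Fact~\ref{fact:streett}, it can be solved in time $2^{\poly(n,r)}$.

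If there is a population, then there is a witness by
Lemma~\ref{lem:to-witness}. Eve wins by following a path in this witness. At
each node, she offers the label of an arbitrary outgoing edge, together with one
label for each pair $(q,Y)$ as provided by~\ref{w:req}.

Conversely, suppose that Eve wins, and take a winning strategy as in
Fact~\ref{fact:streett}. We use as nodes the pairs of an automaton state and a
memory state that can occur at the start of a round. The edges are given by the
transfers that she offers. This is a witness with $2^{\poly(n,r)}$ nodes, and
Lemma~\ref{lem:from-witness} turns it into a population of the stated size.
\end{proof}

\begin{theorem}\label{thm:main}
Finite satisfiability is decidable for every class of monodic first-order \CTL{}
sentences for which realizability is decidable, and in particular for guarded
sentences. Every finitely satisfiable monodic sentence has a model with finitely
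many worlds and elements.

For one-variable, monadic, and two-variable sentences $\varphi$, the problem is
in \TwoExp, and $2^{2^{2^{O(|\varphi|)}}}$ elements suffice.
\end{theorem}
\begin{proof}
The system $\mathcal S_\varphi$ has $n=2^{O(|\varphi|)}$ states and can be
computed with $2^n$ realizability tests. The claims follow from
Lemma~\ref{lem:pop}, Theorem~\ref{thm:tokens}, and
Lemma~\ref{lem:real}(b,c).
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Our reductions let domain elements store tape cells, as is common in
two-dimensional logics~\cite{HKKWZ03,GJL12}. We present them in a form that can
be reused in Section~\ref{sec:ctlp}.

A \emph{cyclic machine} $M$ has a finite set of states, each existential or
universal, with an initial state $p_0$ and a rejecting state. It has a tape
alphabet $\Gamma$ with a blank $\square$. For each state $p$ and symbol $a$, it
has a non-empty set $\delta(p,a)$ of pairs $(p',a')$. The machine runs on an
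initially blank tape of $L$ cells, and in step $s=0,1,\dots$ it reads and
overwrites cell $s\bmod L$. It \emph{accepts on $L$ cells} if the existential
player can avoid the rejecting state forever.

\begin{fact}\label{fact:atm}
Given $M$ and a number $k$ in unary, it is \TwoExp-hard to decide whether $M$
accepts on $2^k$ cells, and \ThreeExp-hard to decide whether it accepts on
$2^{2^k}$ cells.
\end{fact}

This follows from the characterization of deterministic time by alternating
space~\cite{CKS81}. The input is stored in the states, and accepting states
loop. A move to the left is simulated by one round that shifts the tape contents
by one cell.

We use a nullary predicate $\main$ to mark the worlds that take part in the
simulation. A \emph{main path} is a path of such worlds.

\begin{definition}[Clock]
A \emph{clock of period $L$} consists of sentences $\Clock$ and $\tick$ and a
formula $\Act(x)$ that implies $\tick$. Whenever $\Clock$ holds at a world
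$w_0$, the following must be true for every main path from $w_0$, where the
worlds satisfying $\tick$ are numbered $0,1,\dots$\,:
\begin{itemize}
\item if the path is infinite, then it contains infinitely many ticks;
\item if an element satisfies $\Act$ at tick $s$, then the earlier ticks at
  which it does so are exactly $s-L,s-2L,\dots$\,.
\end{itemize}
\end{definition}

We use a nullary predicate for each state of $M$. For each $a\in\Gamma$, we use
a unary predicate $a$ and a nullary predicate $\mathit{out}_a$. Let
\[ \Phi_M:=\main\land p_0\land\forall x\,\square(x)\land\AG(\main\to\Psi), \]
where $\Psi$ is the conjunction of the following, for all states $p$ and symbols
$a$:
\begin{enumerate}[label=\textnormal{(M\arabic*)},leftmargin=3em]
\item\label{m:one} exactly one state holds, it is not the rejecting one, and
  every element carries exactly one symbol;
\item\label{m:wait} $\neg\tick\land p\to\EX(\main\land p)$;
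\item\label{m:act} $\tick\to\exists x\,\Act(x)$;
\item\label{m:step} $p\land\exists x(\Act(x)\land a(x))\to
  \bigvee_{(p',a')\in\delta(p,a)}\EX(\main\land p'\land\mathit{out}_{a'})$ if $p$
  is existential, and the same formula with $\bigwedge$ if $p$ is universal;
\item\label{m:keep}
  $\forall x\,\big(\neg\Act(x)\land a(x)\to\AX(\main\to a(x))\big)$;
\item\label{m:write}
  $\forall x\,\big(\Act(x)\to\AX(\main\land\mathit{out}_a\to a(x))\big)$.
\end{enumerate}

\begin{lemma}\label{lem:sound}
For a clock of period $L$, if $\Clock\land\Phi_M$ has a model with a finite or
infinite domain, then $M$ accepts on $L$ cells.
\end{lemma}
\begin{proof}
The existential player follows a main path on which the state at tick $s$ is the
state of $M$ before step~$s$. Between ticks, she uses~\ref{m:wait}, and by the
first clock property she reaches the next tick. At tick $s$, there is an active
element by~\ref{m:act}. By the second clock property, \ref{m:keep},
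and~\ref{m:write}, it carries the symbol written in step $s-L$, or the blank if
$s<L$. This is the content of the scanned cell. Hence~\ref{m:step} provides a
successor for some existential choice, or for every universal choice, and this
successor announces the symbol written. By~\ref{m:one}, the rejecting state is
never reached.
\end{proof}

Conversely, suppose that $M$ accepts on $L$ cells. We obtain an \emph{intended
model} from the tree of plays of a winning strategy. Each node is replaced by a
chain of main worlds that carry its state, and the last of them is a tick. The
domain is $\Z_L$. Element $d$ carries the content of cell $d$, and it is active
at tick $s$ iff $s\equiv d\pmod L$. The predicate $\mathit{out}_a$ holds at the
first world of a chain iff $a$ has just been written. This model satisfies
$\Phi_M$. In both of our clocks, element $d$ will hold the counter value
$(s-d-1)\bmod L$ during step $s$, and it will be active when this value is
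$L-1$.

\begin{theorem}\label{thm:ctl-lower}
Finite satisfiability of one-variable first-order \CTL{} sentences is
\TwoExp-hard.
\end{theorem}
\begin{proof}
We take unary predicates $C_0,\dots,C_{k-1}$ and put
$N_j(x):=C_j(x)\oplus\bigwedge_{i<j}C_i(x)$. Let $\tick:=\top$,
$\Act(x):=\bigwedge_jC_j(x)$, and
\[ \Clock_1:=\AG\forall x\bigwedge_{j<k}
   \big((N_j(x)\to\AX C_j(x))\land(\neg N_j(x)\to\AX\neg C_j(x))\big). \]
Each element increments a $k$-bit counter in every step, so this is a clock of
period $2^k$. It holds in the intended model with chains of length~$1$. By
Lemma~\ref{lem:sound}, $\Clock_1\land\Phi_M$ is finitely satisfiable iff $M$
accepts on $2^k$ cells, and Fact~\ref{fact:atm} applies.
\end{proof}

The bound on the domain size is optimal, too. As in the cut-off bounds
of~\cite{BDGGG19}, we repeatedly halve a set that has to remain non-empty.

\begin{theorem}\label{thm:size}
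For every $k\ge1$, there is a finitely satisfiable one-variable sentence of
length $\poly(k)$ whose models all have at least $2^{2^{2^k}}$ elements.
\end{theorem}
\begin{proof}
Let $M$ be a fixed cyclic machine that never rejects and has only universal
states. It marks the first cell, uses the tape as a binary counter, and sets a
flag $\mathit{done}$ in its state permanently when the counter overflows. The
state also contains a bit $g$. Each set $\delta(p,a)$ has two elements, which
differ only in the new value of $g$. On $L=2^k$ cells, all plays set the flag
after the same number $T\ge2^L$ of steps. We write $\mathit{done}$ and $g$ for
the corresponding disjunctions of states, and we add to $\Clock_1\land\Phi_M$
the conjuncts
\begin{gather*}
\AG\big(\exists x\,Z(x)\land\forall x(\neg Z(x)\to\AX\neg Z(x))\big),\\
\AG\Big(\neg\mathit{done}\to\forall x\big(
  (Y(x)\to\AX(\neg g\to\neg Z(x)))\land
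  (\neg Y(x)\to\AX(g\to\neg Z(x)))\big)\Big).
\end{gather*}
Consider a model with finite domain, and follow a play as in the proof of
Lemma~\ref{lem:sound}. In each of the first $T$ steps, there is a successor with
$g$ and one with $\neg g$. Their $Z$-sets are contained in the current sets
$Z\cap Y$ and $Z\setminus Y$, respectively. We can thus make $|Z|$ shrink by at
least half in each step. Since $Z$ remains non-empty, the domain has at least
$2^T$ elements.

For satisfiability, replace each element $d$ of the intended model by copies
$(d,y)$ with $y\in\{0,1\}^T$. Before step $s<T$, let $Y$ hold for $(d,y)$ iff
$y_s=1$. Let $Z$ hold for $(d,y)$ iff $y$ agrees with the values of $g$ chosen
so far in the first $T$ steps.
\end{proof}

\section{Satisfiability Beyond \texorpdfstring{\CTL}{CTL}}\label{sec:beyond}

We now consider some modal logics that can be embedded into \CTL, and then turn
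to temporal logics with richer path formulas.

\subsection{Transitivity and Common Knowledge}

First-order K4 and S4 have a modality $\Diamond$, which is interpreted over
transitive frames and over reflexive transitive frames, respectively. The logic
$\mathrm K^*$ has modalities $\Diamond_1,\dots,\Diamond_k$ for arbitrary
relations and a modality $\Diamond_*$ for the transitive closure of their union,
which is the dual of common knowledge. Domains are constant, and the fragments
are defined as before.

\begin{corollary}\label{cor:modal}
Theorem~\ref{thm:main} also holds for first-order \textnormal{K4},
\textnormal{S4}, and $\mathrm K^*$. In particular, the logics of the finite
product frames for $\mathrm{K4}\times\mathrm{S5}$ and for
$\mathrm{S4}\times\mathrm{S5}$ are decidable in \TwoExp.
\end{corollary}
\begin{proof}
For S4, we replace $\Diamond\psi$ by $\E(\top\U\psi)$. A model of the
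translation becomes an S4 model by taking the reflexive transitive closure.

For K4, we use a fresh nullary predicate $e$, replace $\Diamond\psi$ by
$\EX\E(\top\U(e\land\psi))$, and add the conjunct $e$. A transitive frame is
made serial by a new sink, which is the only world where $e$ is false.
Conversely, we restrict the transitive closure of $\to$ to the worlds
satisfying~$e$.

For $\mathrm K^*$, we use nullary predicates $e_1,\dots,e_k$ with disjunction
$e$. We replace $\Diamond_i\psi$ by $\EX(e_i\land\psi)$ and $\Diamond_*\psi$ by
$\EX\E(e\U(e\land\psi))$. Given a modal model, we take worlds $(w,i)$ marked
with $e_i$, put $(w,j)\to(v,i)$ iff $v$ is an $i$-successor of $w$, and add an
unmarked sink. Conversely, the $i$-successors of a world are its successors that
satisfy $e_i$.

These translations preserve the fragments, the domain, and the finiteness of the
set of worlds. The additional temporal subformulas and nullary predicates do not
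affect the decidability of realizability, since they contain no new quantifiers
and the truth values of their surrogates can be tried out. Finally, product
frames whose second component is a finite cluster are the same as frames with a
finite constant domain, where the S5 diamond is read as~$\exists x$.
\end{proof}

\subsection{\texorpdfstring{\CTLp{} and \CTLs}{CTL+ and CTL*}}\label{sec:ctlp}

In \CTLp, a path quantifier may be applied to a Boolean combination of state
formulas and formulas $\mathsf X\psi$ and $\psi\U\chi$, where $\psi$ and $\chi$
are state formulas. In \CTLs, the temporal operators may also be nested. In both
logics, we allow first-order quantifiers only in front of state formulas, as
in~\cite{HWZ02}.

With \CTLp, each element can run a counter with $2^k$ bits, which it spells out
over $2^k$ consecutive worlds. We compare bits at a distance by means of side
branches, a technique from the lower bounds for propositional \CTLs{} and
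\CTLp~\cite{VS85,JL03}. The elements then serve as yardsticks, much like the
quantified propositions in~\cite{LM14}.

\begin{theorem}\label{thm:ctlp}
Finite satisfiability of one-variable, monadic, and two-variable first-order
\CTLp{} sentences is \ThreeExp-complete. The lower bound also holds for
satisfiability over arbitrary domains.
\end{theorem}
\begin{proof}
Every propositional \CTLp{} formula of length $\ell$ has an equivalent \CTL{}
formula of length $2^{O(\ell\log\ell)}$, which can be computed in exponential
time~\cite{EH85}. We apply this translation to one path quantifier at a time,
innermost first, and treat the immediate state subformulas as atoms. The result
belongs to the same fragment and has length $2^{O(|\varphi|\log|\varphi|)}$. The
upper bound thus follows from Theorem~\ref{thm:main}.

For the lower bound, we construct a clock of period $L=2^{2^k}$. Nullary
predicates $b_0,\dots,b_{k-1}$ encode a \emph{position} below $2^k$, and nullary
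predicates $h_z$ with $z\in\Z_3$ encode a \emph{phase}. Unary predicates $C$ and
$K$ stand for a counter bit and its incoming carry. We put
\[ \tick:=\bigwedge_{j<k}b_j,\qquad \Act(x):=\tick\land K(x)\land C(x),\qquad
   \langle\alpha\rangle_z:=(\main\land\neg h_{z+2})\U(\neg\main\land\alpha). \]
The sentence $\Clock_2$ says that the current position and phase are $0$, and
that every reachable main world satisfies the following.
\begin{enumerate}[label=\textnormal{(K\arabic*)},leftmargin=3em]
\item\label{k:pos} Exactly one $h_z$ holds. In every main successor, the
  position is incremented modulo $2^k$. The phase is incremented if $\tick$
  holds, and otherwise it is unchanged.
\item\label{k:carry} At position $0$, all elements satisfy $K$. If $\tick$ is
  false, then in every main successor $K(x)$ has the truth value that
  $K(x)\land C(x)$ has now.
\item\label{k:probe} There is a successor that is not main. Every such successor
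  agrees with the current world on all $b_j$, all $h_z$, and $C$.
\item\label{k:inc} For each $z\in\Z_3$,
\[ \forall x\,\Big(h_z\to\neg\E\Big(\langle h_{z+1}\rangle_z\land
   \bigwedge_{j<k}\big(b_j\leftrightarrow\langle b_j\rangle_z\big)\land
   \big(C(x)\oplus K(x)\oplus\langle C(x)\rangle_z\big)\Big)\Big). \]
\end{enumerate}
Conditions \ref{k:pos}--\ref{k:probe} can be written in polynomial length using
only $\AX$ and $\EX$.

By~\ref{k:pos}, a main path is divided into \emph{blocks} of $2^k$ worlds, each
of which ends with a tick. For an element $d$, the values of $C(d)$ in a block
spell a number below $L$, with the least significant bit first.
By~\ref{k:carry}, $K(d)$ holds iff all earlier bits in the block are~$1$. Thus
$\Act(d)$ holds at the end of a block iff this number is $L-1$.

Consider a main world $w$ with phase $z$. A path from $w$ satisfies
$\langle h_{z+1}\rangle_z$ iff it stays in main worlds up to a world $v$ in the
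next block and then moves to a world that is not main. By~\ref{k:probe}, such a
move exists for every $v$. Moreover, if $\alpha$ is $b_j$ or $C(x)$, then the
path satisfies $\langle\alpha\rangle_z$ iff $\alpha$ holds at $v$.
Condition~\ref{k:inc} therefore says that, whenever $v$ has the same position as
$w$, the value of $C(d)$ at $v$ equals the value of $C(d)\oplus K(d)$ at~$w$.
Hence the number of each element increases by one modulo $L$ from block to
block, and we have a clock of period~$L$.

The sentence $\Clock_2$ holds in the intended model with chains of length $2^k$,
once we give each main world an additional successor. This successor is not
main, has only itself as a successor, and copies the values of the $b_j$, the
$h_z$, and $C$. It does not affect $\Phi_M$. Hence, if $M$ accepts on $L$ cells,
then $\Clock_2\land\Phi_M$ has a model with $L$ elements. Otherwise, it has no
model at all by Lemma~\ref{lem:sound}. The claim follows from
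Fact~\ref{fact:atm}.
\end{proof}

\begin{corollary}\label{cor:dl}
Over arbitrary domains, satisfiability of temporal \ALC{} TBoxes is
\ThreeExp-complete for \CTLs{} and for \CTLp. Over finite domains, it is
\TwoExp-complete for \CTL{} and \ThreeExp-complete for \CTLp. The lower bounds
hold without roles.
\end{corollary}
\begin{proof}
Over arbitrary domains, membership in \ThreeExp{} is shown in~\cite{GJL12}. The
other upper bounds follow from Theorems~\ref{thm:main} and~\ref{thm:ctlp} by the
standard translation.

In the sentences used for Theorems~\ref{thm:ctl-lower} and~\ref{thm:ctlp},
first-order quantifiers are never nested. We read unary predicates as concept
names, $\forall x\,\alpha$ as $\top\sqsubseteq\alpha$, and $\exists x\,\alpha$
as $\neg(\top\sqsubseteq\neg\alpha)$. A nullary predicate $p$ becomes a concept
name as well, and outside of quantifiers we replace it by $\top\sqsubseteq p$.
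The additional conjunct
$\AG\big((\top\sqsubseteq p)\lor(\top\sqsubseteq\neg p)\big)$ ensures that all
elements agree on~$p$. This gives temporal TBoxes without roles, and it
preserves satisfiability over each domain.
\end{proof}

\section{Conclusions}

We have shown that monodic first-order \CTL{} remains decidable when the domain
has to be finite. For temporal \ALC{} TBoxes, the complexity is the same as over
arbitrary domains, although the smallest finite domain can be of triply
exponential size. The result extends to transitive frames, to common knowledge,
and to \CTLp. Our lower bound for \CTLp{} also determines the complexity of
temporal \ALC{} TBoxes with \CTLs{} over arbitrary domains.

We do not know whether finite satisfiability is decidable for monodic
first-order \CTLs. There, each token has to satisfy a parity condition. The
rotating leader in Lemma~\ref{lem:from-witness} is then no longer sufficient,
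because the moves that a token makes while it is not the leader can violate its
condition. It would also be interesting to determine the exact complexity of the
finite-domain problem for K4 and S4, for which we have given only an upper
bound.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:real}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
(a) Let $\Af$ realize $S$ with at most $m$ elements. There is a surjection $h$
from $D$ onto the domain of $\Af$ such that $h(d)$ has type $t(d)$. We interpret
every predicate on $D$ by its preimage under $h$. Since there is no equality,
$h$ preserves and reflects all formulas.

(b) In the monadic case, we identify all elements that agree on the
$O(|\varphi|)$ unary predicates. In the two-variable case, we expand a
realization by a fresh predicate for each subformula of the formulas
$\overline\psi$ that has at most one free variable. The definitions of these
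predicates can be written as
$\forall y\forall z\,\alpha\land\bigwedge_{i\le k}\forall y\exists z\,\beta_i$,
where $\alpha$ and the $\beta_i$ are quantifier-free and $k=O(|\varphi|)$.

We now use the small model construction for two-variable logic~\cite{GKV97}. Let
$\Pi$ be the set of realized atomic $1$-types, and take the domain
$\Pi\times\{1,\dots,k\}\times\Z_3$. The element $(\pi,j,c)$ has atomic type
$\pi$. To satisfy $\beta_i$ for this element, choose an element $a$ of atomic
type $\pi$ in the original structure and a $\beta_i$-witness $a'$ for it, of
atomic type $\pi'$. Connect $(\pi,j,c)$ to $(\pi',i,c+1)$ in the same way as $a$
is connected to~$a'$. No pair is treated twice. Every remaining pair is
connected like some original pair with the same atomic $1$-types, and nullary
predicates keep their values. The new structure satisfies the definitions and
realizes the same atomic $1$-types, so it realizes the same types.

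In both cases, $2^{O(|\varphi|)}$ elements suffice, and we can search through
all structures of this size.

(c) For $t\subseteq\cl(\varphi)$, let $\overline t(x)$ be the conjunction of all
$\overline\psi$ with $\psi\in t$ and all $\neg\overline\psi$ with
$\psi\in\cl(\varphi)\setminus t$. The set $S$ is realizable iff
$\forall x\bigvee_{t\in S}\overline t(x)\land
\bigwedge_{t\in S}\exists x\,\overline t(x)$ has a finite model. With the
trivial guard $x=x$, this sentence belongs to the guarded fragment, which is
decidable and has the finite model property~\cite{Gra99}.
\end{proof}

\section{Proofs for Section~\ref{sec:char}}\label{app:pop}

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
($\Rightarrow$) Take a model with finite domain $D$, and unravel it from a world
$w_0$ that satisfies $\varphi$. Let $t(w,d)$ be the set of formulas in
$\cl(\varphi)$ that hold for $d$ at $w$. These sets are coherent. If we
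interpret each $P_\theta$ at $w$ by the truth set of $\theta$, then $t(w,d)$ is
the type of $d$, and so $\{t(w,d)\mid d\in D\}$ is realizable. Conditions
\ref{t:x}--\ref{t:a} and the requirements \ref{r:x} and~\ref{r:a} follow from
the semantics, as does~\ref{r:e} for $j\ne i$.

We define the index of $d$ from the root downwards, starting with $0$. By
\ref{t:i}, there is a choice only if the current index $i$ is pending and
$\theta_i$ is existential. In that case, we select a child on a shortest path
that witnesses $\theta_i$ for $d$. The index stays $i$ at this child and is
incremented at all other children. This satisfies~\ref{r:e} for $j=i$.

If \ref{p:buchi} failed, then on some path the index of $d$ would eventually be
a constant $i$ that is pending forever. For universal $\theta_i$, this
contradicts the truth of $\theta_i$. For existential $\theta_i$, the length of a
shortest witnessing path would decrease forever.

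($\Leftarrow$) Take a population, and let $t(w,d)$ be the first component of
$\rho(w,d)$. By~\ref{p:adm} and Lemma~\ref{lem:real}(a), there are structures
$\Af_w$ with domain $D\times\{1,\dots,m_\varphi\}$ in which each element
$(d,\ell)$ has type $t(w,d)$. They form a model over $(W,\to)$. We show by
induction that every subformula $\psi$ of $\varphi$ holds at $w$ under an
assignment iff $\overline\psi$ holds in $\Af_w$ under this assignment. As
$\varphi\in t(w_0,d)$, this proves the lemma.

The cases of atoms, connectives, and quantifiers are immediate. A temporal
subformula has at most one free variable, so it suffices to show that its
renamed version $\theta$ holds for $(d,\ell)$ at $w$ iff $\theta\in t(w,d)$. By
induction, we know this for the immediate subformulas of $\theta$ at all worlds.
For $\theta=\EX\psi$, it follows from~\ref{t:x} and~\ref{r:x}.

For until formulas, we use one observation: there is no infinite path on which
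$j$ is always pending for $d$ and the index of $d$ never moves from $j$ to
$j+1$. Indeed, the index returns to $0$ infinitely often by~\ref{p:buchi}, and
it is incremented whenever it is~$0$. It must therefore pass through all values
infinitely often. There are four cases.
\begin{itemize}
\item \emph{$\theta_j$ is existential and in $t(w,d)$.} While $j$ is pending,
  we move to a successor given by~\ref{r:e}. By the observation, we reach a
  world whose set contains $\chi_j$. By coherence, $\psi_j$ holds at all earlier
  worlds.
\item \emph{$\theta_j$ is existential and not in $t(w,d)$.} Suppose that
  $\psi_j$ holds along a path up to, but not including, a world $v$.
  By~\ref{t:e}, we have $\theta_j\notin t(v,d)$, and thus
  $\chi_j\notin t(v,d)$ by coherence. So $\theta_j$ is false.
\item \emph{$\theta_j$ is universal and in $t(w,d)$.} By~\ref{t:a}, the formula
  $\theta_j$ persists on every path while $j$ is pending. By~\ref{t:i} and the
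  observation, $\chi_j$ is eventually reached. Until then, $\psi_j$ holds by
  coherence.
\item \emph{$\theta_j$ is universal and not in $t(w,d)$.} While $\psi_j$ holds,
  we move to a successor given by~\ref{r:a}. By coherence, $\chi_j$ is false at
  all worlds visited. If $\psi_j$ fails at some point, we continue the path
  arbitrarily. The resulting path refutes $\theta_j$.\qedhere
\end{itemize}
\end{proof}

\end{document}
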